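\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dist}{\operatorname{\mathsf{dist}}}
\newcommand{\rank}{\operatorname{\mathsf{rank}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Obstructions to actions of nilpotent Lie groups with large orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected nilpotent Lie group $G$ have a $C^2$ action on a closed
manifold $M$ in which every orbit has codimension at most $q$.

{\em Theorem:} $M$ is the union of $1+q(q+5)/2$ open sets whose components
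carry virtually nilpotent subgroups of $\pi_1(M)$. If $G$ is abelian, the sets
can be chosen so that the inclusion of each component factors up to homotopy
through a torus.

The bound is independent of the dimensions of $M$ and $G$. Hence simplicial
volume, fundamental groups and Steenrod operations obstruct locally free
actions of $\RR^k$ in every codimension. In particular, Milnor's rank of a
simply connected parallelizable manifold can be arbitrarily far below its
dimension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

{\em Notation:} $M$ is a closed connected smooth manifold of dimension $n$,
with a fixed Riemannian metric. $G$ is a connected Lie group and
$\mathfrak g$ is its Lie algebra. Actions are written $(g,x)\mapsto g\cdot x$,
and this map is always assumed to be $C^2$. The torus $\RR^r/\ZZ^r$ is
$\TT^r$, with $r=0$ allowed. For a subset $A$ of an abelian group, $jA$ is
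the set of sums of $j$ elements of $A$. For an integer $q\ge0$ we put
\[
 d(q):=2q+\frac{q(q+1)}2=\frac{q(q+5)}2 .
\]

\smallskip
How does the topology of a manifold limit the size of the orbits of a group
acting on it? On a compact surface of nonzero Euler characteristic, a
connected abelian group must fix a point (Lima \cite{Lima64}), and so must a
connected nilpotent group (Plante \cite{Plante86}). Hirsch \cite{Hirsch}
localized these theorems by means of the fixed-point index, and asked what
survives in higher dimensions.

When the Euler characteristic vanishes there need be no fixed point, and the
question becomes how large the smallest orbit can be. Its classical form was
posed by Milnor in 1963 (see \cite{TW}). The {\em rank} of $M$ is the largest
number of commuting vector fields that are independent at every point, that
is, the largest $k$ for which $\RR^k$ acts locally freely on $M$. We allow
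$C^2$ fields, so upper bounds hold also for smooth ones.

Characteristic classes bound the rank, and the dimension of the smallest
orbit; see Bott \cite{Bott}, Molino and Turiel \cite{MT86,MT88}, and Turiel
\cite{Turiel}. These classes vanish on parallelizable manifolds. The first
obstruction of another kind was Lima's theorem that $S^3$ has rank one
\cite{Lima65}. Further work on codimension one, including
\cite{Sacksteder,RRW}, led to the following result \cite{CR}:

\begin{theorem*}[\sc Chatelet--Rosenberg]
A closed orientable $n$-manifold with a smooth locally free action of
$\RR^{n-1}$ is a bundle over the circle with fiber a torus.
\end{theorem*}

We know of no comparable result in higher codimension, and of no earlier
example of a parallelizable $n$-manifold with rank less than $n-2$.

We show that in every codimension the manifold is assembled from tori, in a
homotopical sense and in a bounded number of layers. Call an open set
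$U\subset M$ {\em toral} if it is a finite disjoint union of open sets $U'$,
each of whose inclusions into $M$ is homotopic to a composite
\[
 U'\longrightarrow\TT^r\longrightarrow M
\]
for some $r$ depending on $U'$. Call $U$ {\em virtually nilpotent} if for each
component $U'$ the image of $\pi_1(U')$ in $\pi_1(M)$ is finitely generated
and has a nilpotent subgroup of finite index.

In the following results an action of $G$ on $M$ is given, and {\em every
orbit has codimension at most $q$}. The action need not be locally free, and
the dimensions of the orbits may vary.

\begin{theorem}\label{th:A}
If $G$ is abelian, $M$ is the union of $d(q)+1$ toral open sets.
\end{theorem}

\begin{theorem}\label{th:B}
If $G$ is nilpotent, $M$ is the union of $d(q)+1$ virtually nilpotent open
sets.
\end{theorem}

The first consequence applies even when $M$ is simply connected.

\begin{corollary}\label{th:cup}
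Let $G$ be abelian. Suppose $\alpha_0,\dots,\alpha_{d(q)}$ are cohomology
classes of $M$, with coefficients in a commutative ring, that pull back to
zero under every map from a torus. Then their product is zero. This applies to
torsion classes in $H^*(M;\ZZ)$, and to values of Steenrod operations of
positive degree in $H^*(M;\ZZ/p)$.
\end{corollary}

\begin{corollary}\label{th:rank}
The simply connected parallelizable manifold $\SU(3)^j$, of dimension $n=8j$,
has rank less than $n-\frac12\sqrt n+\frac52$. Also, for $r\ge2$,
\[
 \rank\SU(r)<\dim\SU(r)-\sqrt{r-2}+\tfrac52 .
\]
\end{corollary}

Here rank is meant in Milnor's sense. The next corollary applies to all closed
oriented hyperbolic manifolds and to their products.

\begin{corollary}\label{th:volume}
Let $G$ be nilpotent and $M$ oriented. If $n>d(q)$, the simplicial volume of
$M$ is zero. Thus if the simplicial volume is positive, every action of a
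connected nilpotent Lie group has an orbit of codimension greater than
$\sqrt{2n}-\frac52$.
\end{corollary}

\begin{corollary}\label{th:aspherical}
Let $M$ be aspherical and $n\ge d(q)$. If $G$ is abelian, $\pi_1(M)$ contains
$\ZZ^{\,n-d(q)}$. If $G$ is nilpotent, $\pi_1(M)$ contains a finitely
generated nilpotent subgroup of Hirsch length at least $n-d(q)$.
\end{corollary}

\subsection*{Discussion}

The proofs rest on a count. For a large integer $m$ we cover $M$ by
$O(m^{d(q)})$ {\em cells}. A cell may be of unit size along the orbits, but it
has width $m^{-2}$ across them, and the transverse metric varies on it by only
$1/m$. A chain of overlapping cells that is much shorter than $m$ is closely
followed by a true orbit. On the other hand there are so few cells that they
can be grouped into clusters of $d(q)+1$ colors, each cluster having diameter
much less than $m$. Hence loops in a cluster, and long products of such loops,
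are followed by orbits and inherit algebraic properties of $G$.

Several ingredients are borrowed. The $C^2$ hypothesis is used in a distortion
estimate in the tradition of Denjoy and Sacksteder \cite{Sacksteder}. Adding
the transverse metric as a variable, to make holonomy almost isometric, is a
device of Connes \cite{Connes}. The coloring is a graph decomposition of
Awerbuch \cite{Awerbuch} and Linial--Saks \cite{LS}. The algebraic conclusions
use Ruzsa's form of Freiman's theorem \cite{Ruzsa}, and the Shalom--Tao form
\cite{ST} of Gromov's theorem on polynomial growth. Coverings by sets that
factor through a given class of spaces were studied by Clapp and Puppe
\cite{CP}.

\smallskip
$\bullet$ For a smooth action of a compact torus, the slice theorem gives
Theorem \ref{th:A} with $q+1$ sets. Simplicial volume vanishes as soon as
there is a nontrivial smooth circle action (Yano \cite{Yano}, Gromov
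\cite{Gromov}). The actions considered here need not have a compact orbit or a
Hausdorff orbit space.

\smallskip
$\bullet$ For noncompact groups $q+1$ sets are not enough. A product of $j$
closed oriented hyperbolic $3$-manifolds carries a locally free action of
$\RR^j$, with $q=2j$. Its simplicial volume is positive, so by \cite{Gromov}
it cannot be covered by $3j$ virtually nilpotent open sets. Thus for even $q$
the best value of $d(q)$ is at least $3q/2$. We do not claim that our
quadratic value is sharp.

\smallskip
$\bullet$ Transitive actions show that the hypotheses on $G$ matter. Theorem
\ref{th:A} fails for the Heisenberg group acting on a compact quotient of
itself, and Theorem \ref{th:B} fails in the same way for the solvable group
$\mathrm{Sol}$.

\smallskip
$\bullet$ Simple connectivity alone does not force $n-\rank M$ to be large.
For every $k$ there is a principal $\TT^k$-bundle over a closed $4$-manifold
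with simply connected total space.

\smallskip
$\bullet$ Our theorems produce orbits of large codimension. They do not
address the questions on fixed points raised in \cite{Hirsch}.

\paragraph{Open questions.} Can $d(q)$ be replaced by a linear function of
$q$, such as $2q$? Do the theorems hold for $C^1$ actions? Does Theorem
\ref{th:B} hold for solvable $G$, with amenable subgroups in place of
virtually nilpotent ones?

\section{Flow boxes and chains}\label{sec:chains}

In this section and the next, $G$ is any connected Lie group acting on $M$
with all orbits of codimension at most $q$. We may assume $q\le n$, and we
write $d=d(q)$.

Let $Q_s:=(-s,s)^n$, with points written $w=(u,y)\in\RR^{n-q}\times\RR^q$. A
{\em flow box} is a $C^2$ diffeomorphism $\Phi$ of $Q_3$ onto an open subset
of $M$ that has the form
\[
 \Phi(u,y)=\exp(\xi u)\cdot\sigma(y),
\]
where $\xi\colon\RR^{n-q}\to\mathfrak g$ is linear and
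$\sigma\colon(-3,3)^q\to M$ is smooth. Its {\em plaques} are the sets
$\Phi\big((-2,2)^{n-q}\times\{y\}\big)$ with $y\in(-2,2)^q$. Two points of a
plaque are related by
\begin{equation}\label{eq:plaque}
 \Phi(u',y)=\exp(\xi u')\exp(-\xi u)\cdot\Phi(u,y).
\end{equation}

Every orbit has dimension at least $n-q$, so by the inverse function theorem
every point of $M$ is $\Phi(0)$ for some flow box. Fix finitely many flow
boxes such that the sets $\Phi(Q_1)$ cover $M$. Plaques of different boxes
need not fit together into a foliation.

The letter $C$, and the constants in $O(\cdot)$, depend only on the action,
the metric and these boxes. By compactness there is $\eps_0>0$ such that the
$\eps_0$-neighborhood of each $\Phi(Q_1)$ lies in $\Phi(Q_2)$. For $w\in Q_1$
and $w+h\in Q_2$ we have
\begin{gather}
 |h|\le C\dist\big(\Phi(w),\Phi(w+h)\big),\label{eq:lip}\\
 \dist\big(\Phi(w),\Phi(w+h)\big)=|d\Phi_w(h)|+O(|h|^2).\label{eq:taylor}
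\end{gather}
The second estimate is Taylor's formula in normal coordinates at $\Phi(w)$.

The {\em transverse metric} of $\Phi$ at $w\in Q_1$ is the quadratic form on
$\RR^q$ given by
\[
 N_w(\eta):=\min_{v\in\RR^{n-q}}|d\Phi_w(v,\eta)|^2 .
\]
It depends continuously on $w$. The norms $\|\eta\|_w:=N_w(\eta)^{1/2}$ are
uniformly equivalent to $|\eta|$, and the minimizing $v$ satisfies
$|v|\le C|\eta|$.

Let $L$ be a large integer, and set
\begin{equation}\label{eq:scales}
 m:=L^{4(d+1)},\qquad \ell:=m/L,\qquad \ell_0:=m/L^3 .
\end{equation}
Cover $[-1,1]^q$ by $O(m^{2q})$ open sets $Y$ of diameter at most $m^{-2}$.
The forms $N_w$ lie in a bounded subset of a vector space of dimension
$q(q+1)/2$. Cover that subset by $O(m^{q(q+1)/2})$ open sets $Z$ of diameter
at most $1/m$.

\begin{definition}
A {\em cell} is a nonempty set
\[
 \Phi\big(\{w=(u,y)\in Q_1\colon y\in Y,\ N_w\in Z\}\big),
\]
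labeled by the triple $(\Phi,Y,Z)$. A {\em chain of length $j\ge1$} from $x_0$
to $x_j$ is a sequence of points $x_0,\dots,x_j$ together with, for each
$i\ge1$, a cell containing $x_{i-1}$ and $x_i$. It is {\em closed at $p$} if
$x_0=x_j=p$.
\end{definition}

The cells are open, possibly disconnected, and cover $M$. There are $O(m^d)$
of them. Chains can be reversed and concatenated.

\begin{lemma}\label{th:step}
There is a constant $C_1$ such that the following holds for large $L$. Let
$x,x'$ lie in one cell, with flow box $\Phi$, and let $\dist(z,x)\le1/m$. Then
$z$ lies in a plaque of $\Phi$ that contains a point $z'$ with
\[
 \dist(z',x')\le\dist(z,x)+C_1m^{-2}.
\]
\end{lemma}

\begin{proof}
Write $x=\Phi(w)$ and $x'=\Phi(w')$, where $w=(u,y)$ and $w'=(u',y')$. As
$1/m<\eps_0$, we have $z=\Phi(u+v,\,y+\eta)\in\Phi(Q_2)$, and
$|v|+|\eta|=O(1/m)$ by (\ref{eq:lip}). By (\ref{eq:taylor}),
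\[
 \|\eta\|_w\le|d\Phi_w(v,\eta)|\le\dist(z,x)+O(m^{-2}).
\]
Put $\eta':=y+\eta-y'$. The definition of a cell gives
$|\eta'-\eta|\le m^{-2}$ and $\|\eta\|_{w'}\le(1+C/m)\|\eta\|_w$. Since
$\|\eta\|_w=O(1/m)$, it follows that
\[
 \|\eta'\|_{w'}\le\|\eta\|_w+O(m^{-2}).
\]
Choose $v'$ with $|d\Phi_{w'}(v',\eta')|=\|\eta'\|_{w'}$. Then
$|v'|+|\eta'|=O(1/m)$, and $z':=\Phi(u'+v',\,y'+\eta')$ lies in the plaque of
$z$. By (\ref{eq:taylor}) again,
$\dist(z',x')\le\|\eta'\|_{w'}+O(m^{-2})$. Combine the three inequalities.
\end{proof}

Induction along a chain gives:

\begin{proposition}[\sc Shadowing]\label{th:shadow}
Let $L$ be large, let $x_0,\dots,x_j$ be a chain, and suppose
\[
 \dist(z_0,x_0)+C_1jm^{-2}\le b\le 1/m .
\]
Then there are points $z_1,\dots,z_j$ such that $\dist(z_i,x_i)\le b$, and
$z_{i-1},z_i$ lie in one plaque of the flow box of the $i$th cell. \qed
\end{proposition}

\section{Clusters}\label{sec:clusters}

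The next lemma is known \cite{Awerbuch,LS}; we include its short proof.

\begin{lemma}\label{th:color}
The vertices of a graph with $N$ vertices can be partitioned into classes,
each given one of $d+1$ colors, so that:
\begin{description}
\item[(a)] no edge joins distinct classes of the same color,
\item[(b)] each class has a vertex joined to all its other vertices by paths
with at most $N^{1/(d+1)}\log_2N$ edges.
\end{description}
\end{lemma}

\begin{proof}
Put $\eps:=N^{-1/(d+1)}\le1$. Given a nonempty set $V$ of vertices, choose one
of them, and let $B_r$ be the ball of radius $r$ about it in the subgraph
induced on $V$. Take the least $r\ge0$ with $|B_{r+1}|<(1+\eps)|B_r|$. Then
$2^{\eps r}\le(1+\eps)^r\le N$, so $r\le\eps^{-1}\log_2N$.

Make $B_r$ a class, set aside $B_{r+1}\setminus B_r$, and repeat with
$V\setminus B_{r+1}$ until nothing is left. No edge joins two of the resulting
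classes, and fewer than $\eps|V|$ vertices have been set aside.

Start with the set of all vertices, and give the resulting classes the first
color. Apply the procedure to the vertices set aside to get the second color,
and so on. After $d+1$ rounds fewer than $\eps^{d+1}N=1$ vertices remain.
\end{proof}

\begin{proposition}\label{th:cover}
For large $L$ there is an open cover $M=U_0\cup\dots\cup U_d$ in which each
$U_i$ is a finite disjoint union of open sets, called {\em clusters}, with the
following property. Each cluster $U$ is a union of cells, and contains a point
$p$ to which every point of $U$ is joined by a chain of length at most
$\ell_0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{th:color} to the graph whose vertices are the cells, two
cells being adjacent when they meet. A cluster is the union of the cells in a
class, and $U_i$ is the union of the clusters of color $i$. These are disjoint
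by (a). Take $p$ in the cell given by (b). A path with $r$ edges yields a
chain of length $r+1$, by choosing points in the intersections of successive
cells. Finally, $N=O(m^d)$ and (\ref{eq:scales}) give
\[
 1+N^{1/(d+1)}\log_2N=O(mL^{-4}\log L),
\]
which is less than $\ell_0$ for large $L$.
\end{proof}

\section{Displacements}\label{sec:disp}

In this section $G=\RR^k$, written additively and given the maximum norm.

Consider a step of a chain, from $\Phi(u,y)$ to $\Phi(u',y')$, where $\Phi$ is
the flow box of its cell. A {\em displacement} of the step is a vector $t$ in
the lattice $m^{-2}\ZZ^k$ such that
\[
 |t-\xi(u'-u)|<m^{-2}.
\]
A {\em displacement of a chain} is a sum of displacements of its steps, one
for each step. Every chain has a displacement, and the displacements of a
chain of length $j$ have norm $O(j)$. Displacements add under concatenation
and change sign under reversal. A displacement remains one when the initial
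point of the chain is moved slightly.

Fix $p\in M$. For $b>0$ define an open neighborhood of $p$ by
\[
 W(b):=\{s\cdot z\colon\ s\in\RR^k,\ |s|<\ell b,\ \dist(z,p)<b\}.
\]

\begin{proposition}\label{th:nest}
There is a constant $\kappa\ge9$ with the following property. Put
$W_i:=W\big(\kappa^i/(Lm)\big)$. Given $J\ge1$, for all sufficiently large
$L$, all $p$, and $0\le i<J$:
\begin{description}
\item[(a)] if $t$ is a displacement of a chain of length at most $\ell$ from
$x$ to $p$, then $t\cdot x\in W_1$;
\item[(b)] if $t$ is a displacement of a chain of length at most $\ell$ closed
at $p$, then $t\cdot W_i\subset W_{i+1}$;
\item[(c)] the inclusion $W_i\to W_{i+1}$ is homotopic to a constant.
\end{description}
\end{proposition}

\begin{proof}
Let $b=\kappa^i/(Lm)$, so that $b\ge\ell m^{-2}\ge m^{-2}$. Whatever $\kappa$
and $J$ are, $mb$ and $\ell b$ tend to $0$ as $L\to\infty$.

Let $t$ be a displacement of a chain $x=x_0,\dots,x_j=p$ with $j\le\ell$, and
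let $\dist(z_0,x)\le b$. Proposition \ref{th:shadow} gives points
$z_1,\dots,z_j$ within $(1+C_1)b$ of $x_1,\dots,x_j$. By (\ref{eq:lip}), in
each flow box of the chain the coordinates of the shadowing points differ by
$O(b)$ from those of the points of the chain. So (\ref{eq:plaque}) gives
\[
 z_j=(t+s)\cdot z_0,\qquad |s|=O\big(\ell(b+m^{-2})\big)=O(\ell b).
\]
Hence $t\cdot z_0=(-s)\cdot z_j\in W(C_2b)$, with $C_2$ independent of
$\kappa$ and $J$. Take $\kappa:=\max\{9,\,C_2+1\}$.

Assertion (a) is the case $i=0$, $z_0=x$. For (b), let $|s'|<\ell b$ and
$\dist(z_0,p)<b$. Then
$t\cdot(s'\cdot z_0)=s'\cdot(t\cdot z_0)\in W(b+C_2b)$.

To prove (c), let $X_s$ be the vector field on $M$ generated by $s\in\RR^k$.
It is linear in $s$, and its $C^1$ norm is $O(|s|)$. By Gronwall's inequality,
for small $s$ the point $s\cdot z$ has normal coordinates
$X_s(z)+O(|s|\,|X_s(z)|)$ at $z$. So there is $\eps_1>0$ such that
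\begin{equation}\label{eq:straight}
 \tfrac12|X_s(z)|\le\dist(z,s\cdot z)\le2|X_s(z)|
 \qquad(z\in M,\ |s|\le\eps_1).
\end{equation}
We may assume that $2\ell b\le\eps_1$, and that $9b$ is less than the
injectivity radius of $M$.

Call $s$ {\em admissible} for $x\in W(b)$ if $|s|<\ell b$ and
$\dist((-s)\cdot x,p)<b$. This is an open condition on $x$. A partition of
unity therefore gives a continuous map $\bar s\colon W(b)\to\RR^k$ such that
each $\bar s(x)$ is a convex combination of vectors admissible for $x$.

Fix $x$ and an admissible $s_0$, and put $z_0:=(-s_0)\cdot x$. If $s$ is also
admissible, then $\dist(z_0,(s_0-s)\cdot z_0)<2b$, so $|X_{s_0-s}(z_0)|<4b$ by
(\ref{eq:straight}). By linearity the last inequality holds for
$s=\bar s(x)$. Using (\ref{eq:straight}) again, the point
$z(x):=(-\bar s(x))\cdot x$ is within $8b$ of $z_0$, hence within $9b$ of $p$.

The homotopy $x\mapsto(\tau\bar s(x))\cdot z(x)$, $0\le\tau\le1$, stays in
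$W(9b)$. It joins the inclusion of $W(b)$ to a map into the ball of radius
$9b$ about $p$, which is a contractible subset of $W(9b)$.
\end{proof}

\subsection*{Sets of small doubling}

The tori of Theorem \ref{th:A} come from the following result, the main step
in Ruzsa's proof of Freiman's theorem (\cite{Ruzsa}; see also
\cite[Chapter 5]{TV}).

\begin{theorem*}[\sc Ruzsa]
For every $K$ there is $c_0$ with this property. If $A$ is a finite nonempty
subset of a torsion-free abelian group and $|2A|\le K|A|$, then $2A-2A$
contains a set
\[
 P=\{a_0+n_1a_1+\dots+n_ra_r\colon\ n_i\in\ZZ,\ 0\le n_i\le N_i\},
\]
where the $N_i$ are positive integers, $r\le c_0$, and $|P|\ge|A|/c_0$.
\end{theorem*}

For a lattice $\Gamma$ in a finite-dimensional normed space, write
$\Gamma(s):=\{\lambda\in\Gamma\colon\|\lambda\|\le s\}$. The next lemma
follows from Ruzsa's theorem by the usual covering and rank reduction
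arguments.

\begin{lemma}\label{th:freiman}
For every $K$ there is an integer $c\ge1$ with this property. Let
$A\subset\RR^k$ be finite, with $0\in A=-A$ and $|5A|\le K|A|$. Then there are
a normed space $E$ of dimension at most $c$, a lattice $\Gamma\subset E$, and
a linear map $\theta\colon E\to\RR^k$ such that:
\begin{description}
\item[(i)] $A\subset\theta(\Gamma(1))$,
\item[(ii)] every point of $E$ is within distance $1$ of $\Gamma$,
\item[(iii)] $\ker\theta\cap\Gamma(3)=\{0\}$,
\item[(iv)] $\theta(\Gamma(4))\subset cA$.
\end{description}
\end{lemma}

\begin{proof}
Take $P\subset4A$ from Ruzsa's theorem. Choose a maximal set $B\subset A$ for
which the translates $a+P$, $a\in B$, are disjoint. They lie in $5A$, so
$|B|\le Kc_0$. By maximality, $A\subset B+P-P$.

Let $E_0:=\RR^r\times\RR^B$, with its integer lattice $\Gamma_0$ and the norm
\[
 \|(n_i,n_a)\|:=\max_{i,a}\,\{|n_i|/N_i,\ |n_a|\}.
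\]
Let $\theta_0$ send the standard basis to the $a_i$ $(i\ge1)$ and the elements
of $B$. Then (i) and (ii) hold. For each integer $s\ge1$ we have
$\Gamma_0(s)=s\,\Gamma_0(1)$, whence
\begin{equation}\label{eq:box}
 \theta_0(\Gamma_0(s))\subset s(8+|B|)A .
\end{equation}

Suppose a triple $(E,\Gamma,\theta)$ satisfies (i) and (ii) but not (iii).
Then $\ker\theta\cap\Gamma(3)$ contains a primitive vector $\lambda$. Pass to
$E':=E/\RR\lambda$ with the quotient norm, the lattice
$\Gamma':=\Gamma/\ZZ\lambda$, and the induced linear map. Properties (i) and
(ii) persist. Every element of $\Gamma'(s)$ lifts to $\Gamma(s+2)$: if
$\mu\in\Gamma$ and $\|\mu+\tau\lambda\|\le s$, round $\tau$ to the nearest
integer.

Starting from $E_0$, we reach (iii) after at most $r_0:=\dim E_0$ such steps.
Then $\theta(\Gamma(4))\subset\theta_0(\Gamma_0(4+2r_0))$, and (iv) follows
from (\ref{eq:box}).
\end{proof}

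\section{Proof of Theorem \ref{th:A}}\label{sec:proofA}

Passing to the universal covering group, assume $G=\RR^k$. By Proposition
\ref{th:cover} it suffices to show, for large $L$, that the inclusion of each
cluster $U$ factors up to homotopy through a torus. Let $p\in U$ be the point
given by that proposition.

Let $S$ be the set of displacements of chains closed at $p$ of length at most
$2\ell_0$. Then $0\in S=-S$. The set $LS$ consists of points of $m^{-2}\ZZ^k$
of norm $O(m)$. So for large $L$ we have $|LS|\le L^a$, where $a$ depends only
on $k$ and $d$.

There is an integer $j\le L$ with $|5jS|\le25^a|jS|$. Otherwise, taking
$i=\lfloor\log_5L\rfloor$ and $L\ge25$, we would get
$|LS|\ge|5^iS|>25^{ai}\ge L^a$. Apply Lemma \ref{th:freiman} with $A:=jS$ and
$K:=25^a$, obtaining $c$, $E$, $\Gamma$ and $\theta$.

The integer $c$ is independent of $L$ and $U$. So we may take $L\ge2c$, and so
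large that Proposition \ref{th:nest} holds with $J:=2c+2n+2$. Every element of
$cA$ is a displacement of a chain closed at $p$ of length at most
$2cL\ell_0\le\ell$. Thus
\begin{equation}\label{eq:move}
 S\subset\theta(\Gamma(1)),\qquad
 \theta(\lambda)\cdot W_i\subset W_{i+1}\quad(\lambda\in\Gamma(4),\ i<J).
\end{equation}

\begin{lemma}\label{th:h}
There is a continuous map $h\colon E\to M$ such that
\[
 h(v+\lambda)=\theta(\lambda)\cdot h(v)\qquad(v\in E,\ \lambda\in\Gamma),
\]
and $h(v)\in W_{2c+1}$ whenever $\|v\|\le1$.
\end{lemma}

\begin{proof}
Lift a fine triangulation of the torus $E/\Gamma$ to a triangulation of $E$
with simplices of diameter at most $1$. The group $\Gamma$ permutes the
simplices freely. By Lemma \ref{th:freiman}(ii) we can choose in each orbit a
representative contained in the ball of radius $2$ about $0$. Every face of a
representative is then the translate of a representative by an element of
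$\Gamma(4)$.

We define $h$ equivariantly on successive skeleta, sending each representative
$i$-simplex into $W_{2i}$. Send the representative vertices to $p$. Suppose
$h$ is defined on the $i$-skeleton. By (\ref{eq:move}) it sends the boundary
of a representative $(i+1)$-simplex into $W_{2i+1}$. By Proposition
\ref{th:nest}(c) it extends to a map of that simplex into $W_{2i+2}$. Extend
to the other $(i+1)$-simplices by equivariance.

Since $\dim E\le c$, all representatives are sent into $W_{2c}$. A vector of
norm at most $1$ lies in the translate of a representative by an element of
$\Gamma(3)$, so (\ref{eq:move}) gives the last assertion.
\end{proof}

The equivariance of $h$ shows that
\[
 F\colon E/\Gamma\to M,\qquad F[v]:=(-\theta v)\cdot h(v),
\]
is well defined. Next we map $U$ into the torus $E/\Gamma$.

For $t\in m^{-2}\ZZ^k$ let $V_t$ be the set of $x\in U$ such that $t$ is a
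displacement of some chain of length at most $\ell_0$ from $x$ to $p$. The
sets $V_t$ are open and cover $U$, and only finitely many are nonempty.

If $V_t$ meets $V_{t'}$, reversing one chain and following it by the other
shows that $t-t'\in S$. By (\ref{eq:move}) and Lemma \ref{th:freiman}(iii)
there is then a unique $\lambda_{tt'}\in\Gamma(1)$ with
$\theta\lambda_{tt'}=t-t'$. By (iii) again,
\[
 \lambda_{tt'}+\lambda_{t't''}=\lambda_{tt''}
 \quad\text{if } V_t\cap V_{t'}\cap V_{t''}\ne\varnothing .
\]
Let $\{\psi_t\}$ be a partition of unity on $U$ subordinate to $\{V_t\}$, and
define
\[
 v_t\colon V_t\to E,\qquad v_t(x):=\sum_{t'}\psi_{t'}(x)\,\lambda_{tt'} .
\]
Then $\|v_t\|\le1$, and $v_t-v_{t'}=\lambda_{tt'}$ on $V_t\cap V_{t'}$. So the
following formulas, for $x\in V_t$, do not depend on $t$ and define continuous
maps on $U$:
\begin{align*}
 f(x)&:=[v_t(x)]\in E/\Gamma,\\
 \beta(x)&:=(-t)\cdot h(v_t(x))\in M,\\
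 \rho(x)&:=t-\theta v_t(x)\in\RR^k .
\end{align*}
They satisfy $F(f(x))=\rho(x)\cdot\beta(x)$. Hence
$x\mapsto(\tau\rho(x))\cdot\beta(x)$, $0\le\tau\le1$, is a homotopy from
$\beta$ to $F\circ f$. It remains to prove:

\begin{lemma}
The inclusion $U\to M$ is homotopic to $\beta$.
\end{lemma}

\begin{proof}
By Proposition \ref{th:nest}(a) and Lemma \ref{th:h},
\begin{equation}\label{eq:ends}
 x\in V_t\implies t\cdot x\in W_{2c+1}\ \text{ and }\
 t\cdot\beta(x)\in W_{2c+1}.
\end{equation}
Take a locally finite triangulation of $U$ in which each closed simplex
$\Delta$ lies in some $V_{t(\Delta)}$. We construct a homotopy $H$ from the
inclusion to $\beta$ over successive skeleta, so that for each $i$-simplex
\[
 t(\Delta)\cdot H(\Delta\times[0,1])\subset W_{2c+2i+2}.
\]
Let $\Delta$ be an $i$-simplex, $i\ge0$, and suppose this has been done for
its proper faces $\Delta'$. Then $H$ is defined on the sphere
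$\partial(\Delta\times[0,1])$. Each difference $t(\Delta)-t(\Delta')$ lies in
$S$. So (\ref{eq:move}) and (\ref{eq:ends}) show that $t(\Delta)\cdot H$ maps
this sphere into $W_{2c+2i+1}$. By Proposition \ref{th:nest}(c) it extends to
a map of $\Delta\times[0,1]$ into $W_{2c+2i+2}$. Acting by $-t(\Delta)$ gives
the required extension of $H$.
\end{proof}

Thus the inclusion of $U$ is homotopic to $F\circ f$, and Theorem \ref{th:A}
is proved. \qed

\section{Proof of Theorem \ref{th:B}}\label{sec:proofB}

We use the main result of \cite{ST}:

\begin{theorem*}[\sc Shalom--Tao]
For every $a>0$ there is $L_0$ with this property. Let a group be generated by
a finite symmetric set $S$ containing the identity. If $|S^L|\le L^a$ for some
integer $L\ge L_0$, the group has a nilpotent subgroup of finite index.
\end{theorem*}

We may assume $G$ is simply connected. The action then lifts to the universal
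cover $\widetilde M$. Each lift of a flow box has the form
$\exp(\xi u)\cdot\widetilde\sigma(y)$, so (\ref{eq:plaque}) holds in
$\widetilde M$. Fix a compact symmetric neighborhood $\Omega$ of the identity
in $G$ containing all the group elements that occur in (\ref{eq:plaque}).

Let $U$ be a cluster and $p\in U$ the point given by Proposition
\ref{th:cover}. A chain determines a homotopy class of paths: join the ends of
each step inside the contractible set $\Phi(Q_2)$, where $\Phi$ is the flow
box of that step. Let $S\subset\pi_1(M,p)$ be the set of classes of chains
closed at $p$ of length at most $2\ell_0+1$. It is symmetric and contains the
identity.

A loop in $U$ can be cut into finitely many arcs, each contained in a cell.
Join each point of subdivision to $p$ by a chain of length at most $\ell_0$,
always using the same chain for the base point of the loop. This expresses the
loop, transported to $p$, as a product of elements of $S$. So the fundamental
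group of each component of $U$ has image isomorphic to a subgroup of
$\langle S\rangle$.

Subgroups of finitely generated virtually nilpotent groups are again finitely
generated and virtually nilpotent. By the Shalom--Tao theorem it therefore
suffices to prove:

\begin{lemma}
There is a number $a$, independent of $L$ and $U$, such that $|S^L|\le L^a$
for large $L$.
\end{lemma}

\begin{proof}
An element $\gamma\in S^L$ is the class of a chain $x_0,\dots,x_j$ closed at
$p$, with $j\le L(2\ell_0+1)\le\ell$. For large $L$ we have
$C_1\ell m^{-2}\le1/m$, so Proposition \ref{th:shadow} applies with $z_0=p$
and $b=1/m$.

Fix a lift $\tilde p$ of $p$, and lift the path of the chain to get points
$\tilde p=\tilde x_0,\dots,\tilde x_j=\gamma\tilde p$. Let $\tilde z_i$ be the
lift of $z_i$ within $1/m$ of $\tilde x_i$. As $1/m<\eps_0$, the points
$\tilde z_{i-1}$ and $\tilde z_i$ lie in the same lift of the $i$th flow box,
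and in one plaque of it. Hence $\tilde z_i\in\Omega\cdot\tilde z_{i-1}$, and
\begin{equation}\label{eq:near}
 \dist\big(\gamma\tilde p,\ \Omega^\ell\cdot\tilde p\big)\le1 .
\end{equation}

Since $G$ is nilpotent, it is unimodular and the Haar measure of $\Omega^\ell$
is $O(\ell^\nu)$ for some $\nu$ \cite{Guivarch}. Choose a maximal family of
elements $g\in\Omega^\ell$ for which the sets $\Omega g$ are disjoint. It has
$O(\ell^\nu)$ members, and the sets $\Omega^2g$ cover $\Omega^\ell$.

Because $M$ is compact, the sets $\Omega^2\cdot x$, $x\in\widetilde M$, have
uniformly bounded diameter. So the number of points of
$\pi_1(M,p)\,\tilde p$ within distance $1$ of such a set is uniformly bounded.
Now (\ref{eq:near}) gives $|S^L|=O(\ell^\nu)$, and $\ell\le L^{4(d+1)}$.
\end{proof}

This proves Theorem \ref{th:B}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{th:cup}]
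Let $U_0,\dots,U_d$ be the cover given by Theorem \ref{th:A}. The class
$\alpha_i$ restricts to zero on $U_i$, so it comes from $H^*(M,U_i)$. The
product therefore comes from $H^*(M,U_0\cup\dots\cup U_d)=0$.

The integral cohomology of a torus has no torsion. Its cohomology mod $p$ is
generated by classes pulled back from circles, so by the Cartan formula all
Steenrod operations of positive degree vanish on it. The last assertion
follows by naturality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:rank}]
The ring $H^*(\SU(r);\ZZ/2)$ is an exterior algebra on classes
$x_3,x_5,\dots,x_{2r-1}$, and $\mathrm{Sq}^2x_{2i+1}=i\,x_{2i+3}$
\cite[Chapter IV]{SE}. So $x_5,x_9,x_{13},\dots$ are $\lfloor(r-1)/2\rfloor$
values of $\mathrm{Sq}^2$ with nonzero product. In $\SU(3)^j$, the classes
$x_5$ of the factors are $j$ such values.

Apply Corollary \ref{th:cup} to a locally free action of maximal dimension,
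with $q=n-\rank M$. It gives $2d(q)\ge r-2$ in the first case and
$2d(q)\ge2j=n/4$ in the second. Now use $2d(q)<(q+\frac52)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:volume}]
Gromov's vanishing theorem \cite[Section 3.1]{Gromov} states that the
simplicial volume of a closed oriented $n$-manifold is zero if there is an
open cover of multiplicity at most $n$ such that each component of each member
carries an amenable subgroup of the fundamental group. If $n\ge d(q)+1$,
Theorem \ref{th:B} provides such a cover. So positive simplicial volume
implies $2n\le2d(q)<(q+\frac52)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:aspherical}]
Take the cover $U_0,\dots,U_d$ from Theorem \ref{th:A} or Theorem \ref{th:B},
and write $\pi=\pi_1(M)$. Cover $\widetilde M$ by the components of the
preimages of the $U_i$, each labeled by its index $i$. The nerve $P$ of this
cover has dimension at most $d$.

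The group $\pi$ acts on $P$ preserving labels, so the stabilizer $\pi_\Delta$
of a simplex $\Delta$ fixes its vertices. The stabilizer of a vertex is the
image of the fundamental group of a component of some $U_i$. Thus $\pi_\Delta$
is finitely generated and virtually nilpotent, and it is abelian if the cover
is toral. It is torsion-free because $M$ is aspherical.

A partition of unity gives an equivariant map $\widetilde M\to P$, hence a
section of the projection $(P\times\widetilde M)/\pi\to M$. Therefore
$H_n\big((P\times\widetilde M)/\pi;\ZZ/2\big)\ne0$. As $\widetilde M$ is
contractible, there is a spectral sequence \cite[VII.7]{Brown}
\[
 E^1_{ij}=\bigoplus_{\Delta}H_j(\pi_\Delta;\ZZ/2)\ \Longrightarrow\
 H_{i+j}\big((P\times\widetilde M)/\pi;\ZZ/2\big),
\]
where $\Delta$ runs over representatives of the orbits of $i$-simplices. So
some $\pi_\Delta$ has cohomological dimension at least $n-d$. For a finitely
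generated, torsion-free, virtually nilpotent group, this dimension equals the
Hirsch length of any nilpotent subgroup of finite index
\cite[VIII.2--3]{Brown}. Both assertions follow.
\end{proof}

\end{document}
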